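\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dbar}{\,{\mathchar'26\mkern-12mu d}}
\newcommand{\point}[1]{\par\smallskip\noindent{\sf #1}\ }

\begin{document}

\title{Evolution Groups as Magnetic Fourier Integral Operators:\\ the Optimal Range of Orders and Times}
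\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iftimie and Purice represented, for small times, the group generated by an elliptic first order magnetic pseudodifferential operator with homogeneous principal part as a magnetic Fourier Integral Operator. For the same non-decaying magnetic fields, we obtain such a representation for every real symbol of order $m\in[1,3/2]$ whose gradient in $x$ has order $2-m$, without ellipticity or homogeneity. With a complex phase it holds for all times. With a real phase it holds exactly at the times when the Lorentz flow has no caustic at high frequency. The order $3/2$ is optimal: for one fixed field and every $m>3/2$, the group associated with $\jb\xi^m$ has no representation with real phase and bounded amplitude at any time $t\ne0$. We also show that $4/3$ is the largest order for which the phase can be chosen independently of the field.
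\end{abstract}

\section{Introduction}

Let $B=dA$ be a magnetic field on $\R^d$, $d\ge2$, whose components are bounded together with all their derivatives. The gauge covariant calculus of \cite{MP,IMP1} assigns to a symbol $a$ the magnetic pseudodifferential operator ($\Psi$DO)
\begin{equation}\label{Op}
[\Op^A(a)u](x)=\iint e^{i(x-y)\cdot\eta}\,\omega^A(x,y)\,a\Big(\frac{x+y}2,\eta\Big)u(y)\,dy\dbar\eta,\qquad \omega^A(x,y)=e^{-i\int_{[x,y]}A},
\end{equation}
where $\dbar\eta=(2\pi)^{-d}d\eta$. When $a$ is real, one wants an integral formula for the group $e^{-itP}$ generated by $P=\Op^A(a)$. For this purpose Iftimie and Purice \cite{IP} introduced the magnetic Fourier Integral Operators (FIO)
\begin{equation}\label{FIO}
[\Op^A_U(g)u](x)=\iint e^{i(U(x,\eta)-y\cdot\eta)}\,\omega^A(x,y)\,g(x,\eta)\,u(y)\,dy\dbar\eta .
\end{equation}
Their main result \cite[Theorem 8.6]{IP} concerns a real $a\in S^1$ whose principal part is homogeneous and uniformly positive for $|\xi|=1$. It gives $T>0$ such that $e^{-itP}=\Op^A_{U^0_t}(g_t)$ for $|t|<T$, with $g\in C^1((-T,T);S^0)$. The phase $U^0_t$ solves the Hamilton--Jacobi equation of the principal part and does not involve $B$. If the principal part does not depend on $x$, they can take $T=\infty$. An implicit description of the group by commutators had been given in \cite{IMP2}.

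In this paper we determine the orders and the times for which such a formula exists. We assume that $a\in S^m$ is real, $1\le m\le3/2$ and $\nabla_xa\in S^{2-m}$; for $m=1$ this allows every real symbol of class $S^1$. We prove the following.
\begin{itemize}
\item For every $t\in\R$, $e^{-itP}$ is, up to a smoothing operator, a single magnetic FIO with complex phase and amplitude in $S^0_{2-m,0}$.
\item $e^{-itP}$ has the form \eqref{FIO} with $U$ real and $g$ bounded \emph{if and only if} a certain Jacobian of the Lorentz flow stays away from zero at high frequency. One can then take $g$ elliptic in $S^0_{2-m,0}$. The condition always holds for small $t$. It holds for all $t$ if $m<3/2$ and $\nabla_xa$ has order less than $2-m$.
\item The bounds $m\le3/2$ and (for $m>1$) $\nabla_xa\in S^{2-m}$ are optimal. Beyond either of them, the representation \eqref{FIO} may fail for every $t\neq0$ and every real phase. This happens in particular for the non-relativistic magnetic Schr\"odinger operator.
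\item The field-free phase of \cite{IP} can be used when $m\le4/3$ and $\nabla_xa\in S^{3-2m}$, and in general not when $m>4/3$.
\item For elliptic symbols of any order $m>3/2$ with $\nabla_xa\in S^{m-1}$, the representation holds at frequencies up to $\Lambda$ for $|t|\le T\Lambda^{3/2-m}$, with error $O(\Lambda^{-\infty})$. This time scale is optimal for real phases.
\end{itemize}
The exponent $3/2$ has a simple origin. At frequency $\lambda$, the gradient of the Lorentz force has size $\lambda^{m-1}$ and the inverse mass has size $\lambda^{m-2}$. Trajectories can therefore focus in a time of order $\lambda^{3/2-m}$.

The results we know for orders above $1$ require more of the field. Yajima \cite{Ya} constructed the magnetic Schr\"odinger propagator for small times, assuming $|\partial^\alpha B|\le C_\alpha\jb x^{-1-\delta}$ for $\alpha\neq0$. Under the same decay condition, Frey and Weng \cite{FW} recently built a gauge covariant wave packet parametrix along the Lorentz flow, for symbols with bounded derivatives of order at least two. Bony \cite{Bo} and Prouff \cite{Pr} study propagators in the non-magnetic Weyl--H\"ormander calculus through commutators and Egorov theorems. We have not found the thresholds $3/2$ and $4/3$ in the literature.

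Several of our tools are classical. The use of one complex phase for all times is due to Laptev, Safarov and Vassiliev \cite{LSV}; see \cite{LS,Ro} for semiclassical versions. For $m=1$, our global formula is a magnetic counterpart of theirs. The description of FIO by wave packets goes back to \cite{CF}, and the expansion of a wave packet along a trajectory to Hagedorn \cite{Ha} and Combescure and Robert \cite{CR}. Wave packets carrying the factor $\omega^A$ are used in \cite{CHP,FW}. Our counterexample uses motion along a zero line of the field, as in \cite{Mo}.

Section 2 contains the facts we need about symbols, the magnetic calculus and the Lorentz flow. Section 3 introduces the two kinds of FIO. In Section 4 we compute the action of a $\Psi$DO on a moving wave packet. Section 5 contains the main result, Theorem \ref{main}. Section 6 applies it to subcritical symbols, to the field-free phase and to higher orders. Optimality is proved in Section 7.

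\section{Preliminaries}

\subsection{Notations and symbols}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$, $D=-i\nabla$, $\Sc=\Sc(\R^d)$ and $\hat u(\eta)=\int e^{-iy\cdot\eta}u(y)dy$. The scalar product $(u,v)$ of $L^2$ is linear in $u$, and $\|u\|$ is the norm. The class $S^k_{\rho,0}$ is defined by $|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}\jb\xi^{k-\rho|\beta|}$ on $\R^{2d}$, and $S^k=S^k_{1,0}$. We fix a real $\chi\in C_0^\infty(\R^d)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The following is assumed up to the end of Subsection \ref{free}.

\begin{hypothesis}\label{H}
$1\le m\le 3/2$, the symbol $a\in S^m$ is real, and $\nabla_xa\in S^{2-m}$.
\end{hypothesis}

We put $\rho=2-m$, $\lambda=\jb\eta$ and $\eps=\eps(\eta)=\lambda^{-\rho/2}$. The two bounds on $m$ become
\begin{equation}\label{scales}
\eps^2\lambda\ge1,\qquad \eps^2\lambda^{m-1}\le1 .
\end{equation}
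All estimates are uniform on phase space and locally uniform in $t$.

\begin{definition}
$\Sigma^k$ is the space of smooth functions $b(t,y,\eta)$ such that
\[
|\partial_t^j\partial_y^\alpha\partial_\eta^\beta b|\le C_{j\alpha\beta}\,\lambda^{k+(m-1)j-\rho|\beta|}.
\]
The space $\Sigma^k(\Sc)$ consists of the functions $b(t,y,\eta;w)$ satisfying these estimates for every Schwartz seminorm in $w$. The space $\Sigma^k(\Oc)$ consists of those for which every $\partial_w^\gamma b$ satisfies them with an extra factor $\jb w^M$, where $M$ may depend on $j,\alpha,\beta,\gamma$.
\end{definition}

For fixed $t$ an element of $\Sigma^k$ lies in $S^k_{\rho,0}$. For $m=1$ we have $\Sigma^k=C^\infty(\R;S^k)$. Multiplication by $\Sigma^0(\Oc)$ preserves $\Sigma^k(\Sc)$, and $e^{ib}\in\Sigma^0(\Oc)$ for real $b\in\Sigma^0(\Oc)$.

\subsection{The magnetic field}

We identify $B$ with the antisymmetric matrix $B_{jk}=\partial_jA_k-\partial_kA_j\in BC^\infty$. Each derivative of $A$ is assumed polynomially bounded. Put $\Gamma(x,y)=\int_{[y,x]}A$, so that $\omega^A=e^{i\Gamma}$. The transverse gauge centred at $y$ is
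\begin{equation}\label{Ay}
A_y(x)=-\Big[\int_0^1sB(y+s(x-y))\,ds\Big](x-y).
\end{equation}
Direct computation gives
\begin{gather}
\nabla_x\Gamma(x,y)=A(x)-A_y(x),\qquad \nabla_y\Gamma(x,y)=A_x(y)-A(y),\label{g1}\\
A_x(y)-A_y(x)=\Big[\int_0^1B(y+s(x-y))\,ds\Big](x-y),\label{g2}\\
\Gamma(z,x)+\Gamma(x,y)+\Gamma(y,z)=\int_{[y,x]}A_z.\label{g3}
\end{gather}

\subsection{The magnetic pseudodifferential operators}

Let $\Pi=D-A$. From \eqref{Op}, real symbols give symmetric operators and $[x_j,\Op^A(b)]=i\Op^A(\partial_{\xi_j}b)$. We use the following results of \cite{IMP1}.
\begin{itemize}
\item[(C1)] Let $b\in S^k$ and $c\in S^l$. The corresponding operators preserve $\Sc$, and $\Op^A(b)\Op^A(c)=\Op^A(b\sharp c)$ with $b\sharp c\in S^{k+l}$. For every $N$, $b\sharp c$ is a bidifferential expression in $(b,c)$ plus a remainder in $S^{k+l-N}$. Moreover
\[
b\sharp c-c\sharp b=i(\nabla_xb\cdot\nabla_\xi c-\nabla_\xi b\cdot\nabla_xc)\quad\text{modulo }S^{k+l-2}.
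\]
The remainders depend continuously on $(b,c)$.
\item[(C2)] If $k\in\mathbb N$ and $b\in S^k$, then $\|\Op^A(b)u\|\le C_b\sum_{|\alpha|\le k}\|\Pi^\alpha u\|$, where $C_b$ is a seminorm of $b$.
\item[(C3)] A real elliptic symbol of positive order defines a self-adjoint operator on the corresponding magnetic Sobolev space.
\end{itemize}

For $z\in\R^d$ let $\|u\|_{k,z}^2=\sum_L\|Lu\|^2$, where $L$ runs over the words of length at most $k$ in the operators $x_j-z_j$ and $\Pi_j$. These norms define the topology of $\Sc$.

\begin{lemma}\label{group}
$\Op^A(a)$ is essentially self-adjoint on $\Sc$. If $P$ is its closure and $u\in\Sc$, then $t\mapsto e^{-itP}u$ is smooth with values in $\Sc$, and
\[
\|e^{-itP}u\|_{k,z}\le e^{C_k|t|}\|u\|_{k,z},
\]
with $C_k$ independent of $z$. The same estimate holds for the norms formed with the $\Pi_j$ alone.
\end{lemma}
\begin{proof}
The symbols $a_n=\chi(\xi/n)a$ satisfy Hypothesis \ref{H} uniformly. Put $P_n=\Op^A(a_n)$. By (C1), the symbols of $[x_j,P_n]$ and $[\Pi_j,P_n]$ are bounded in $S^1$, and further commutators do not raise the order. Hence, for a word $L$ of length $k$, $[L,P_n]$ is a sum of terms $\Op^A(b)L'$, with $L'$ shorter and with $b$ bounded in $S^1$ and independent of $z$. By (C2), $\|[L,P_n]u\|\le C\|u\|_{k,z}$.

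As $P_n$ is bounded and symmetric on $L^2$, it is bounded for each of these norms, and Gronwall's lemma gives the estimate for $e^{-itP_n}$. The argument applies equally to words in the $\Pi_j$ alone.

Since $a-a_n=O(n^{-1/2})$ in $S^2$, Duhamel's formula shows that $e^{-itP_n}u$ is Cauchy in $L^2$. It is bounded in $\Sc$, so it converges in $\Sc$. The limit is a unitary group that preserves $\Sc$ and has generator $\Op^A(a)$ there. Essential self-adjointness follows from the invariant domain theorem \cite[Theorem VIII.10]{RS}.
\end{proof}

\subsection{The Lorentz flow}

Let $(q,p)(t,y,\eta)$ be the solution of
\begin{equation}\label{flow}
\dot q=\nabla_\xi a(q,p),\qquad \dot p=-\nabla_xa(q,p)+B(q)\dot q,\qquad (q,p)|_{t=0}=(y,\eta),
\end{equation}
and let $\Theta=\int_0^t[(p+A(q))\cdot\dot q-a(q,p)]\,ds$ be its action. The curve $(q,p+A(q))$ is a Hamiltonian trajectory of $a(x,\xi-A(x))$. Therefore, for fixed $t$,
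\begin{equation}\label{dTheta}
d\Theta=(p+A(q))\cdot dq-(\eta+A(y))\cdot dy .
\end{equation}
By \eqref{g1} we also have
\begin{equation}\label{ThetaB}
\Theta-\Gamma(q,y)=\int_0^t\big[(p+A_y(q))\cdot\dot q-a(q,p)\big]ds .
\end{equation}

\begin{lemma}\label{Lflow}
The flow is global and has the following properties.
\begin{enumerate}
\item $\jb p\asymp\lambda$, and $b(q,p)\in\Sigma^k$ for every $b\in S^k_{\rho,0}$.
\item $q-y\in\Sigma^{m-1}$, $p-\eta\in\Sigma^\rho$, $\partial_yq\in\Sigma^0$ and $\partial_\eta q\in\Sigma^{-\rho}$.
\item The $2d\times d$ matrix $(\eps^{-2}\partial_\eta q,\partial_\eta p)$ equals $(0,1)+O(|t|)$ and has a bounded left inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|\dot q|\le C\jb p^{m-1}$ and $|\dot p|\le C\jb p$. This gives global existence and $\jb p\asymp\lambda$. Fix $\lambda_0\ge1$, and use the variables $(x,\lambda_0^{-\rho}\xi)$ in the region $\jb\xi\asymp\lambda_0$. In these variables, $b\in S^k_{\rho,0}$ means that all derivatives of $\lambda_0^{-k}b$ are bounded, uniformly in $\lambda_0$. The vector field becomes
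\[
Y=\big(\nabla_\xi a,\ \lambda_0^{-\rho}(-\nabla_xa+B\nabla_\xi a)\big).
\]
Now $\partial_x\nabla_\xi a\in S^0$ and $\partial_\xi\nabla_\xi a\in S^{-\rho}$. Also $-\nabla_xa+B\nabla_\xi a\in S^\rho$, because $m-1\le\rho$. So all derivatives of $Y$ of order at least one are bounded.

By Gronwall's lemma the same holds for the rescaled flow, whose Jacobian matrix is $1+O(|t|)$ and has a bounded inverse. Time derivatives are controlled by the equation, since $\lambda_0^{1-m}Y$ is bounded with all its derivatives. The statements on $q-y$ and $p-\eta$ follow by integrating \eqref{flow}.
\end{proof}

In particular, a $BC^\infty$ function of $(y,q,\eps w)$ belongs to $\Sigma^0(\Oc)$. Also $A_y(q)\in\Sigma^{m-1}$ and $\Theta-\Gamma(q,y)\in\Sigma^m$.

\subsection{The generating function}

The operator \eqref{FIO} is parametrized by the final point $x$. We shall say that we use the \emph{backward variables} when $q$, $p$, $\Theta$, $\eps$ and the objects built from them are evaluated at $(-t,x,\xi)$ instead of $(t,y,\eta)$.

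\begin{definition}\label{reg}
In the backward variables, put
\[
\kappa_t(x,\xi)=p+A_x(q),\qquad J_t(x,\xi)=|\det\partial_\xi\kappa_t(x,\xi)|.
\]
A compact interval $I$, possibly reduced to a point, is \emph{regular} if
\[
\liminf_{|\xi|\to\infty}\ \inf_{t\in I,\,x\in\R^d}J_t(x,\xi)>0 .
\]
\end{definition}

Thus $\kappa_t$ is the initial canonical momentum, in the gauge centred at $x$, of the trajectory that reaches $(x,\xi)$ at time $t$.

\begin{lemma}\label{Lgen}
\begin{enumerate}
\item There is $T>0$ such that $\|\partial_\xi\kappa_t-1\|\le1/2$ everywhere for $|t|\le T$. In particular $[-T,T]$ is regular.
\item If $I$ is regular, there is $R>0$ such that for $t\in I$ and $|\eta|\ge R$ the equation $\kappa_t(x,\xi)=\eta$ has exactly one solution $\xi$. Substituting this solution preserves the estimates of $\Sigma^k$. The function
\begin{equation}\label{U}
U_t(x,\eta)=q\cdot\eta+\Gamma(q,x)-\Theta
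\end{equation}
depends only on $a$ and $B$, and satisfies
\begin{equation}\label{dU}
\nabla_\eta U_t=q,\qquad\nabla_xU_t=\xi+A_q(x),\qquad U-x\cdot\eta\in\Sigma^m,\qquad \nabla^2_\eta U\in\Sigma^{-\rho}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1.} The Jacobian matrix $A_x'$ of $A_x$ satisfies $A'_x(q)=O(\jb\xi^{m-1})$. Hence $\partial_\xi\kappa=\partial_\xi p+A_x'(q)\partial_\xi q=1+O(|t|)$, by Lemma \ref{Lflow} and \eqref{scales}.

\emph{2.} Since $A_x(q)=O(\jb\xi^{1/2})$, we have $\jb{\kappa_t}\asymp\jb\xi$. So $\kappa_t(x,\cdot)$ is properly homotopic to the identity and has degree one. For large $|\eta|$ all solutions lie in the exterior of a ball, a connected set on which $\det\partial_\xi\kappa_t$ has constant sign. There is thus exactly one solution.

We have $\kappa-\xi\in\Sigma^\rho$. Hence, for $\jb\xi\asymp\lambda_0$, the map $\lambda_0^{-\rho}\kappa$ has bounded derivatives of all positive orders in the variables $(\lambda_0^{m-1}t,x,\lambda_0^{-\rho}\xi)$. As $J$ is bounded below, the same holds for the inverse map. This proves the statement on substitution. The first two formulas in \eqref{dU} follow from \eqref{g1} and \eqref{dTheta}. The remaining assertions follow from \eqref{ThetaB}, Lemma \ref{Lflow} and $\nabla_\eta^2U=\partial_\xi q\,(\partial_\xi\kappa)^{-1}$.
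\end{proof}

We extend $U_t$ to all $\eta$ by multiplying $U_t-x\cdot\eta$ by $1-\chi(\eta/R)$, and then replace $R$ by $2R$. The two symbol estimates in \eqref{dU} then hold everywhere.

\section{Magnetic Fourier Integral Operators with real and complex phase}

For $u\in\Sc$ put $u_x=\omega^A(x,\cdot)u$. Formula \eqref{FIO} reads $[\Op^A_U(g)u](x)=\int e^{iU}g\,\widehat{u_x}\dbar\eta$. This makes sense for every real measurable $U$ and bounded measurable $g$, and
\begin{equation}\label{pointwise}
|[\Op^A_U(g)u](x)|\le\sup|g|\int|\widehat{u_x}(\eta)|\dbar\eta .
\end{equation}
The last integral is unchanged by translations, dilations and modulations of $u_x$. The operator determines $e^{iU}g$, so the amplitude is unique once the phase is chosen.

For the complex phase we use the wave packets
\begin{equation}\label{W}
(\W_tf)(x)=e^{i\Theta+ip\cdot(x-q)}\,\omega^A(x,q)\,f\Big(\frac{x-q}{\eps}\Big).
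\end{equation}
The operator $\W_t$ depends on $(t,y,\eta)$, and $\eps^{-d/2}\W_t$ is unitary. By \eqref{g1},
\begin{equation}\label{PiW}
(\Pi-p)\W_t=\W_t\big(\eps^{-1}D_w-A_q(q+\eps w)\big).
\end{equation}
Let $f\in\Sigma^k(\Sc)$ and $v\in\Sc$. Write $\jb p^2=1+p\cdot\Pi-p\cdot(\Pi-p)$ and use $\eps\lambda\ge\lambda^{1/2}$. We find that $(\W_tf,v)$ is a sum of expressions of the same kind, with $k-1/2$ in place of $k$ and with $v$ or $\Pi_jv$ in place of $v$. Hence $(\W_tf,v)=O(\lambda^{-\infty})$, uniformly in $y$.

\begin{definition}
For $f\in\Sigma^k(\Sc)$, the operator $\mathfrak I_t(f):\Sc\to\Sc'$ is given by
\[
(\mathfrak I_t(f)u,v)=\iint u(y)\,(\W_tf,v)\,dy\dbar\eta .
\]
If $f=c\,e^{-|w|^2/2}$ with $c\in\Sigma^k$, we call it the \emph{magnetic FIO with complex phase and amplitude $c$}.
\end{definition}

By \eqref{g3}, the kernel in the latter case is $\omega^A(x,y)\int e^{i\varphi_t(x,y,\eta)}c(t,y,\eta)\dbar\eta$, where
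\begin{equation}\label{phi}
\varphi_t=\Theta-\Gamma(q,y)+\int_{[q,x]}A_y+p\cdot(x-q)+\frac i2\jb\eta^{2-m}|x-q|^2 .
\end{equation}
This phase does not depend on the gauge.

\begin{lemma}\label{average}
Let $G\in\Sigma^k(\Sc)$, let $U$ be real with $\nabla_\eta^2U\in\Sigma^{-\rho}$, and put
\[
\psi=U_t(x,\eta)-U_t(x,\zeta)-\nabla_\eta U_t(x,\zeta)\cdot(\eta-\zeta).
\]
Then the function
\[
(t,x,\eta)\mapsto\int e^{-i\psi}\,\eps(\zeta)^d\,G\big(t,x,\zeta;\eps(\zeta)(\eta-\zeta)\big)\dbar\zeta
\]
belongs to $\Sigma^k$. The integrand is bounded by $C\jb\eta^k\eps(\eta)^d\jb{\eps(\eta)(\eta-\zeta)}^{-d-1}$.
\end{lemma}
\begin{proof}
Take $z=\eta-\zeta$ as the variable of integration and put $\theta=\eps(\zeta)z$. For $0\le s\le1$ we have
\begin{equation}\label{temper}
\big(\jb{\zeta+sz}/\jb\zeta\big)^{\pm1}\le C\jb\theta^2 .
\end{equation}
This is clear if $|z|\le\jb\zeta/2$. Otherwise $\jb\zeta\le4|\theta|^2$, while $|z|\le\jb\zeta|\theta|$ in all cases.

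Write $\psi=\int_0^1(1-s)\nabla_\eta^2U_t(x,\zeta+sz)z\cdot z\,ds$. By \eqref{temper}, at fixed $z$,
\[
|\partial_t^j\partial_x^\alpha\partial_\zeta^\beta\psi|\le C\jb\zeta^{r}\jb\theta^M,\qquad r=(m-1)j-\rho|\beta| .
\]
The same derivative of the integrand is therefore bounded by $C_N\jb\zeta^{k+r}\eps(\zeta)^d\jb\theta^{-N}$ for every $N$. By \eqref{temper} with $s=1$, this is at most $C\jb\eta^{k+r}\eps(\eta)^d\jb{\eps(\eta)z}^{-d-1}$. It remains to integrate in $z$.
\end{proof}

\begin{lemma}\label{identity}
There is $f^0\in\Sigma^0(\Sc)$, independent of $(t,y)$, such that
\begin{equation}\label{delta}
v(y)=\int(v,\W_0f^0)\dbar\eta\qquad(v\in\Sc,\ y\in\R^d).
\end{equation}
As $|\eta|\to\infty$, $f^0$ converges in $\Sc$ to a function $f^\infty$ with $f^\infty(0)=1$.
\end{lemma}
\begin{proof}
Choose $0\le\phi\in C_0^\infty(\{|\theta|<1/2\})$ with $\phi(0)>0$ and $\int\phi\dbar\theta=1$. Put
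\[
n(\xi)=\int\eps(\eta)^d\phi\big(\eps(\eta)(\xi-\eta)\big)\dbar\eta>0 .
\]
By Lemma \ref{average} and dominated convergence, $n\in S^0_{\rho,0}$ and $n\to1$ at infinity. Define $\widehat{f^0}(\eta;\theta)=\phi(\theta)/n(\eta+\theta/\eps)$. On the support of $\phi$ we have $\jb{\eta+\theta/\eps}\asymp\lambda$, and each $\theta$-derivative of the denominator gains a factor $\eps$. So $f^0\in\Sigma^0(\Sc)$ and $\widehat{f^0}\to\phi$.

The Fourier transform of $z\mapsto e^{i\eta\cdot z}f^0(z/\eps)$ is $\eps^d\phi(\eps(\xi-\eta))/n(\xi)$. Its integral with respect to $\dbar\eta$ equals $1$. The formulas of Plancherel and Fourier inversion, applied to $v_y$, give \eqref{delta}.
\end{proof}

\begin{lemma}\label{Lell}
The operators
\[
\ell_j=\big(\partial_{\eta_j}p-\tfrac12B(q)\partial_{\eta_j}q\big)\cdot w-\eps^{-2}\partial_{\eta_j}q\cdot D_w,\qquad1\le j\le d,
\]
commute. There are linear maps $L_j$, preserving every $\Sigma^k(\Sc)$, such that
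\begin{equation}\label{deta}
\partial_{\eta_j}(\W_tf)=\W_t\big(i\eps\,\ell_jf+\eps^2L_jf\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $\partial_j=\partial_{\eta_j}$. By \eqref{dTheta}, the symmetry of $\partial_j\partial_k\Theta$ reads
\[
\partial_jp\cdot\partial_kq-\partial_kp\cdot\partial_jq+\partial_jq\cdot B(q)\partial_kq=0 .
\]
This is the relation $[\ell_j,\ell_k]=0$. By \eqref{dTheta} and \eqref{g1}, with $x=q+\eps w$,
\[
\W_t^{-1}\partial_j(\W_tf)=i\big(\eps\,\partial_jp\cdot w+A_x(q)\cdot\partial_jq-\eps^{-1}\partial_jq\cdot D_w\big)f+\partial_jf-\frac{\partial_j\eps}{\eps}\,w\cdot\nabla_wf .
\]
Formula \eqref{deta} follows, because $\partial_jq$ and $\partial_j\eps/\eps$ belong to $\eps^2\Sigma^0$.
\end{proof}

\begin{proposition}\label{Gauss}
For every $f\in\Sigma^0(\Sc)$ there are $c\in\Sigma^0$ and $r_t\in S^{-\infty}$ such that
\[
\mathfrak I_t(f)=\mathfrak I_t\big(c\,e^{-|w|^2/2}\big)+\Op^A(r_t),\qquad t\in\R .
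\]
\end{proposition}
\begin{proof}
Put $\gamma=e^{-|w|^2/2}$. Let $\mathcal L$ be the manifold of $d$-tuples of independent commuting real linear forms in $(w,D_w)$. The symplectic group acts transitively on $\mathcal L$. So, locally on $\mathcal L$, there is a smooth family of metaplectic operators $\mu$ with $\mu\ell_j\mu^{-1}=w_j$. Metaplectic operators act smoothly on $\Sc$ and map $\gamma$ to complex Gaussians \cite[Chapter 4]{Fo}.

Put $c_0=(\mu f)(0)/(\mu\gamma)(0)$. Then $\mu(f-c_0\gamma)$ vanishes at $0$. It therefore equals $\sum_jw_j\,\mu h_j$, with $h_j\in\Sc$ depending linearly and continuously on $f$. A partition of unity on $\mathcal L$ gives a decomposition
\[
f=c_0\gamma+\sum_j\ell_jh_j ,
\]
linear and continuous in $f$ and smooth in $\ell\in\mathcal L$. By Lemmas \ref{Lflow} and \ref{Lell}, our tuple $\ell$ has coefficients in $\Sigma^0$ and stays in a compact subset of $\mathcal L$. Hence $c_0\in\Sigma^k$ and $h_j\in\Sigma^k(\Sc)$ whenever $f\in\Sigma^k(\Sc)$.

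Apply \eqref{deta} to $\eps^{-1}h_j$ and integrate in $\eta$. This gives $\mathfrak I_t(\ell_jh_j)=\mathfrak I_t(i\eps^2L_j(\eps^{-1}h_j))$, and the last profile lies in $\Sigma^{k-\rho/2}(\Sc)$. We iterate, and let $c$ be an asymptotic sum of the successive coefficients of $\gamma$. For every $N$ we then have $\mathfrak I_t(f-c\gamma)=\mathfrak I_t(f')$ with some $f'\in\Sigma^{-N}(\Sc)$.

The derivatives of $\operatorname{Re}\varphi_t$ in $(x,y)$, and also $|x-y|$, are bounded by powers of $\lambda\jb{(x-q)/\eps}$. So the kernel of $\mathfrak I_t(f-c\gamma)$ has the form $\omega^A(x,y)k(x,y)$, with all the functions $(x-y)^\beta\partial^\alpha_{x,y}k$ bounded. Such an operator belongs to $\Op^A(S^{-\infty})$.
\end{proof}

\section{Action of a $\Psi$DO on a moving wave packet}

\begin{proposition}\label{conj}
There are differential operators $Q_j$, $j\ge0$, in the variable $w$, with coefficients in $\Sigma^0(\Oc)$, such that for $f\in\Sigma^0(\Sc)$ and $N\ge2$
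\begin{equation}\label{conjest}
\Big\|\W_t^{-1}(P-i\partial_t)\W_tf+i\partial_tf-\sum_{j<N}\eps^jQ_jf\Big\|\le C_N\,\eps^N .
\end{equation}
The operator $Q_0$ is the Weyl quantization of a real quadratic form with coefficients in $\Sigma^0$.
\end{proposition}
\begin{proof}
Put $F(w,w')=\int_{[q+\eps w',\,q+\eps w]}A_q$. By \eqref{Ay}, $F$ is a bilinear form in $(\eps w,\eps w')$ whose coefficients are $BC^\infty$ functions of $(q,\eps w,\eps w')$. It vanishes for $w=w'$. Define
\[
[\mathsf O(b)f](w)=\iint e^{i(w-w')\cdot\theta+iF(w,w')}\,b\Big(\frac{w+w'}2,\theta\Big)f(w')\,dw'\dbar\theta .
\]
By \eqref{g3}, $\W_t^{-1}P\W_t=\mathsf O(\tilde a)$, where $\tilde a(w,\theta)=a(q+\eps w,p+\theta/\eps)$. Let $T_l$ be the term of degree $l$ in the Taylor series of $\tilde a$ at the origin.

\point{Point 1: the terms of degree at most one.}
With $x=q+\eps w$, formulas \eqref{g1} and \eqref{PiW} give
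\begin{align*}
\W_t^{-1}(-i\partial_t)\W_t&=-i\partial_t-a(q,p)+\eps\dot p\cdot w+\dot q\cdot\big(A_x(q)-\eps^{-1}D_w\big),\\
\mathsf O(T_0+T_1)&=a(q,p)+\eps\nabla_xa(q,p)\cdot w+\dot q\cdot\big(\eps^{-1}D_w-A_q(x)\big).
\end{align*}
By \eqref{flow} and \eqref{g2}, their sum is $-i\partial_t+V$, where
\[
V=\eps\int_0^1\dot q\cdot\big[B(q+s\eps w)-B(q)\big]w\,ds=\eps^2\int_0^1(1-s)\,\dot q\cdot\big[(w\cdot\nabla)B\big](q+s\eps w)\,w\,ds .
\]
By \eqref{scales} we have $\eps^2\dot q\in\Sigma^0$; this uses $m\le3/2$. Hence the quadratic form $V_0=\frac12\eps^2\dot q\cdot[(w\cdot\nabla)B](q)w$ has coefficients in $\Sigma^0$, and $V-V_0\in\eps\Sigma^0(\Oc)$.

\point{Point 2: the terms of higher degree.}
For $l\geq2$, the coefficients of $T_l$ are multiples of $\eps^{|\alpha|-|\beta|}(\partial_x^\alpha\partial_\xi^\beta a)(q,p)$ with $|\alpha+\beta|=l$. By \eqref{scales},
\begin{equation}\label{count}
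\eps^{-l}\lambda^{m-l}=(\eps\lambda)^{2-l}\le\eps^{l-2},\qquad \eps^{|\alpha|-|\beta|}\lambda^{\rho-|\beta|}\le\eps^{l-2}.
\end{equation}
We use the first inequality when $\alpha=0$ and the second when $\alpha\ne0$. With Lemma \ref{Lflow}, they show that these coefficients lie in $\eps^{l-2}\Sigma^0$. Moreover
\[
\mathsf O(w^\alpha\theta^\beta)f=D_{w'}^\beta\Big[e^{iF}\Big(\frac{w+w'}2\Big)^\alpha f(w')\Big]_{w'=w}.
\]
This differs from the Weyl quantization of $w^\alpha\theta^\beta$ by a differential operator with coefficients in $\eps^2\Sigma^0(\Oc)$. We may therefore take for $Q_0$ the Weyl quantization of $T_2+V_0$, and put
\[
Q_1=\eps^{-1}\big(\mathsf O(T_2+T_3)+V-Q_0\big),\qquad Q_j=\eps^{-j}\mathsf O(T_{j+2})\quad(j\ge2).
\]
The function to be estimated in \eqref{conjest} is then $\mathsf O(\tilde a-\sum_{l\le N+1}T_l)f$.

\point{Point 3: the remainder.}
Put $a^\flat=\chi(4\xi/|p|)a$ if $|p|\ge1$, and $a^\flat=0$ otherwise. The symbol $a^\sharp=a-a^\flat$ satisfies Hypothesis \ref{H} uniformly, equals $a$ near $\xi=p$, and is supported where $\jb\xi\ge c\lambda$. By \eqref{count}, the derivatives of order $l\ge2$ of $\widetilde{a^\sharp}$ are $O(\eps^{l-2}\jb\theta)$ everywhere. So $R_N=\widetilde{a^\sharp}-\sum_{l\le N+1}T_l$ and each of its derivatives are $O(\eps^N\jb{(w,\theta)}^{N+3})$.

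In $\mathsf O(R_N)f$, integrate by parts $N+d+4$ times in $w'$. This makes the integrand integrable in $\theta$, at the cost of a fixed power of $\jb w\jb{w'}$. Integration by parts in $\theta$ then gains any power of $\jb{w-w'}^{-1}$. Since $f$ decreases rapidly, $|\mathsf O(R_N)f|\le C\eps^N\jb w^{-d-1}$.

On the support of $\widetilde{a^\flat}$ we have $|\theta|\asymp\eps\lambda\ge\lambda^{1/2}$. Here $M$ integrations by parts in $w'$ gain $(\eps\lambda)^{-M}$, at the cost of a power of $\jb{\eps w}\jb{\eps w'}$. Integrations by parts with $\eps\nabla_\theta$ then gain any power of $\jb{\eps(w-w')}^{-1}$, with no loss in $\lambda$. Thus
\[
|\mathsf O(\widetilde{a^\flat})f|\le C_M\lambda^{m+d-M/2}\jb{\eps w}^{-d-1}
\]
for every $M$. This proves \eqref{conjest}.
\end{proof}

\section{The evolution group}

The profile of a wave packet evolves under the unitary operator
\[
\Uc=\W_t^{-1}e^{-itP}\W_0 ,
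\]
which depends on $(t,y,\eta)$. It does not depend on the gauge, because replacing $A$ by $A+\nabla\phi$ multiplies $\W_t$ by $e^{i\phi(x)-i\phi(y)}$.

Let $\Uc^0$ be the propagator of $i\partial_t-Q_0$ from time $0$ to time $t$. It is a metaplectic operator. Since the coefficients of $Q_0$ are bounded, it stays in a compact subset of the metaplectic group. In particular $\Uc^0$ and its inverse are equicontinuous on $\Sc$.

\begin{lemma}\label{transport}
Let $h\in\Sigma^0(\Sc)$ be independent of $t$. The solutions of the transport equations
\begin{equation}\label{tr}
i\partial_tf_k=Q_0f_k+\sum_{j=1}^kQ_jf_{k-j},\qquad f_0|_{t=0}=h,\qquad f_k|_{t=0}=0\quad(k\ge1)
\end{equation}
belong to $\Sigma^0(\Sc)$.
\end{lemma}
\begin{proof}
Apply $\partial_y^\alpha\partial_\eta^\beta$ to \eqref{tr}, use Duhamel's formula with $\Uc^0$, and argue by induction on $k$ and $|\alpha+\beta|$. Time derivatives are then estimated from the equation.
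\end{proof}

\begin{proposition}\label{packet}
With the notations of Lemma \ref{transport}, $\Uc h-\sum_{k<N}\eps^kf_k\in\eps^N\Sigma^0(\Sc)$ for every $N\geq0$.
\end{proposition}
\begin{proof}
Denote this difference by $r_N$. Proposition \ref{conj}, equations \eqref{tr} and Duhamel's formula for the unitary group $e^{-itP}$ give $\|r_N\|\le C_N\eps^N$.

Next, every Schwartz seminorm of every derivative of $\Uc h$ in $(t,y,\eta)$ is bounded by some power of $\lambda$. To see this at $y=z$, use the gauge $A_z$. All its derivatives are $O(\jb{x-z})$, uniformly in $z$. So the family of norms $\|\cdot\|_{k,z}$ is uniformly equivalent to the family of Schwartz seminorms centred at $z$. By Lemma \ref{group}, $e^{-itP}$ and its time derivatives are uniformly continuous for these seminorms. By \eqref{W} and Lemma \ref{Lflow}, the operators $\W_t^{\pm1}$ and their derivatives cost only powers of $\lambda$. The claim follows.

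Let $Z$ be a closed unit cube in the variables $(t,y,\eta)$. By the standard interpolation inequalities, for each continuous seminorm $|\cdot|$ of $C^\infty(Z;\Sc)$ there is another one, $|\cdot|'$, such that
\[
|r|^2\le\|r\|_{L^2(Z\times\R^d)}\,|r|' .
\]
The claim and Lemma \ref{transport} give $|r_{N'}|'\le C_{N'}\lambda^M$, with $M$ independent of $N'$. Since $\eps\le\lambda^{-1/4}$, the seminorm $|r_{N'}|$ is bounded by any prescribed power of $\lambda^{-1}$ once $N'$ is large. We conclude by writing $r_N=r_{N'}+\sum_{N\le k<N'}\eps^kf_k$.
\end{proof}

To pass to the real phase we use the backward variables. Put
\[
\vartheta=\int_{[q,\,q+\eps w]}A_x-\eps w\cdot A_x(q)=\eps^2\int_0^1(1-s)\,w\cdot A_x'(q+s\eps w)w\,ds,\qquad \vartheta_0=\frac{\eps^2}2\,w\cdot A_x'(q)w .
\]
By \eqref{Ay}, \eqref{scales} and $q-x\in\Sigma^{m-1}$, the form $\vartheta_0$ has coefficients in $\Sigma^0$, and $\vartheta-\vartheta_0\in\eps\Sigma^0(\Oc)$. Formula \eqref{g3} gives
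\begin{equation}\label{regauge}
\omega^A(x,y)\,(\W_{-t}f)(y)=e^{i(\Theta-\Gamma(q,x))}\,e^{i\kappa_t\cdot(y-q)}\,(e^{i\vartheta}f)\Big(\frac{y-q}\eps\Big).
\end{equation}

\begin{lemma}\label{limit}
Consider a sequence $(t_n,x_n,\xi_n)$ with $t_n$ bounded and $|\xi_n|\to\infty$, and use the backward variables. Along a subsequence, $\partial_\xi\kappa\to K$ and $\eps^{-2}\partial_\xi q\to X$ for some matrices $K$ and $X$, and there is a metaplectic operator $\Nc$ such that, in $\Sc$,
\[
e^{i\vartheta}\Uc h\to\Nc h\quad(h\in\Sc),\qquad e^{i\vartheta}\Uc f^0\to\Nc f^\infty .
\]
Moreover
\begin{equation}\label{N}
\Nc\,(v\cdot w)\,\Nc^{-1}=Kv\cdot w-Xv\cdot D_w\qquad(v\in\R^d).
\end{equation}
\end{lemma}
\begin{proof}
By compactness we may assume that the two matrices converge and that $e^{i\vartheta_0}\Uc^0\to\Nc$ in the metaplectic group. The two limits in $\Sc$ then follow from Proposition \ref{packet} with $N=1$.

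For $h\in\Sc$, differentiate the identity $e^{itP}\W_0h=\W_{-t}\,\Uc h$ with respect to $\xi_j$, using \eqref{deta}. At time $0$ we have $\ell_j=w_j$. So Proposition \ref{packet} gives $\Uc^0w_jh=\ell_j\,\Uc^0h+O(\eps)$ in $\Sc$. The symmetric part of $A_x'(q)$ is $A_x'(q)+\frac12B(q)$, and therefore
\[
e^{i\vartheta_0}\ell_je^{-i\vartheta_0}=\partial_{\xi_j}\kappa\cdot w-\eps^{-2}\partial_{\xi_j}q\cdot D_w .
\]
Passing to the limit gives \eqref{N}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $B$ have components in $BC^\infty(\R^d)$. Let $1\le m\le3/2$, let $a\in S^m$ be real with $\nabla_xa\in S^{2-m}$, and let $P$ be the self-adjoint closure of $\Op^A(a)$.
\begin{enumerate}
\item There are $f\in\Sigma^0(\Sc)$, $c\in\Sigma^0$ and $r_t\in S^{-\infty}$ such that, for every $t\in\R$,
\[
e^{-itP}=\mathfrak I_t(f)=\mathfrak I_t\big(c\,e^{-|w|^2/2}\big)+\Op^A(r_t).
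\]
\item Let $I$ be regular, for instance the interval $[-T,T]$ of Lemma \ref{Lgen}. There is an amplitude $g$, satisfying the estimates of $\Sigma^0$ on $I$, such that
\[
e^{-itP}=\Op^A_{U_t}(g_t),\qquad t\in I .
\]
It is elliptic: $|g_t(x,\kappa_t(x,\xi))|^2J_t(x,\xi)\to1$ as $|\xi|\to\infty$, uniformly in $t\in I$ and $x\in\R^d$.
\item If $\{t\}$ is not regular, then $e^{-itP}\ne\Op^A_U(g)$ for every real measurable $U$ and every bounded measurable $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
\point{Point 1.} Put $f=\Uc f^0$, which lies in $\Sigma^0(\Sc)$ by Proposition \ref{packet}. Applying \eqref{delta} to $e^{itP}v$, we get
\[
(e^{-itP}u,v)=\iint u(y)\,(e^{-itP}\W_0f^0,v)\,dy\dbar\eta=(\mathfrak I_t(f)u,v).
\]
The second equality of the statement is Proposition \ref{Gauss}.

\point{Point 2.} We use the backward variables. By \eqref{delta}, $(e^{-itP}u)(x)=\int(u,\W_{-t}f)\dbar\xi$. Let $G\in\Sigma^0(\Sc)$ be the complex conjugate of the Fourier transform of $e^{i\vartheta}f$. By \eqref{regauge} and the theorems of Plancherel and Fubini,
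\begin{equation}\label{sigma}
(e^{-itP}u)(x)=\int\sigma_t(x,\eta)\,\widehat{u_x}(\eta)\dbar\eta,\qquad
\sigma_t=\int e^{i(q\cdot\eta+\Gamma(q,x)-\Theta)}\,\eps^d\,G\big(\eps(\eta-\kappa_t)\big)\dbar\xi .
\end{equation}
Absolute convergence follows from $\jb{\kappa_t}\asymp\jb\xi$. Put $g_t=e^{-iU_t}\sigma_t$, and insert $1=\chi(\kappa_t/R)+(1-\chi(\kappa_t/R))$ in the integral defining $\sigma_t$.

In the first part $\xi$ is bounded. The total phase is $(q-x)\cdot\eta+\Gamma(q,x)-\Theta-(U_t-x\cdot\eta)$, and its derivatives are bounded by powers of $\jb\eta$. As $G$ decreases rapidly, this part lies in $\Sigma^{-N}$ for every $N$.

In the second part we take $\zeta=\kappa_t(x,\xi)$ as the variable of integration. By \eqref{U} and \eqref{dU}, the phase in \eqref{sigma} equals $U_t(x,\zeta)+\nabla_\eta U_t(x,\zeta)\cdot(\eta-\zeta)$. We obtain the integral of Lemma \ref{average}, with the profile
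\[
(1-\chi(\zeta/R))\,J_t^{-1}\,\nu^d\,G(\nu\theta),\qquad\nu=\eps(\xi)/\eps(\zeta).
\]
This profile lies in $\Sigma^0(\Sc)$ by Lemma \ref{Lgen}. Hence $g\in\Sigma^0$.

For the ellipticity it suffices to consider a subsequence as in Lemma \ref{limit}, with $t_n\in I$. Then $K$ is invertible, and $E=XK^{-1}=\lim\eps^{-2}\nabla^2_\eta U$ is symmetric. Put $\eta_n=\kappa_{t_n}(x_n,\xi_n)$ and $\zeta=\eta_n-\theta/\eps(\xi_n)$. For bounded $\theta$, an element of $\Sigma^0$ varies by $O(\eps(\xi_n))$ between $\zeta$ and $\eta_n$. Dominated convergence, justified by Lemma \ref{average}, gives
\[
|g_{t_n}(x_n,\eta_n)|\to|\det K|^{-1}\Big|\int e^{iE\theta\cdot\theta/2}\,\widehat{\Nc f^\infty}(\theta)\dbar\theta\Big|=|\det K|^{-1}|(\mathcal Mf^\infty)(0)|,
\]
where $\mathcal M=e^{iED\cdot D/2}\Nc$. By \eqref{N}, $\mathcal M(v\cdot w)\mathcal M^{-1}=Kv\cdot w$. A unitary operator with this property satisfies $|(\mathcal Mh)(w)|=|\det K|^{1/2}|h(K^{\sf T}w)|$. Since $f^\infty(0)=1$, the limit is $|\det K|^{-1/2}$, as required.

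\point{Point 3.} Suppose that $e^{-itP}=\Op_U^A(g)$ with $|g|\le M$. By continuity, the bound \eqref{pointwise} holds for $e^{-itP}u$ at every $x$. For $h\in\Sc$ take $u=\W_{-t}\,\Uc h$, so that $(e^{-itP}u)(x)=h(0)$. Apply \eqref{regauge} and Lemma \ref{limit} along a sequence with $|\xi_n|\to\infty$ and $J_t(x_n,\xi_n)\to0$. We obtain
\[
|h(0)|\le M\int|\widehat{\Nc h}|\dbar\theta\qquad(h\in\Sc).
\]
So the nonzero distribution $\widehat{\Nc\delta_0}$ is a bounded function.

On the other hand, $Kv=0$ for some $v\ne0$. Then \eqref{N} implies $Xv\ne0$ and $(Xv\cdot\theta)\,\widehat{\Nc\delta_0}=0$. Thus $\widehat{\Nc\delta_0}$ is supported in a hyperplane, a contradiction.
\end{proof}

\begin{remark}\label{uniform}
The map $f\mapsto g$ in Point 2 is additive and preserves orders. The transport equations \eqref{tr} therefore give a complete asymptotic expansion of $g$. Also, the time $T$ and the bounds on $g$ over $[-T,T]$ depend on $a$ only through bounds on the seminorms in Hypothesis \ref{H}, because the same is true of every constant in their proofs.
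\end{remark}

\section{Applications}

\subsection{A real phase for all times}

\begin{corollary}\label{alltimes}
Suppose that $m<3/2$ and $\nabla_xa\in S^\mu$ with $\mu<2-m$. Then every compact interval is regular. So, for every $t\in\R$, $e^{-itP}=\Op^A_{U_t}(g_t)$ with $g_t\in S^0_{2-m,0}$, and $|g_t|\to1$ as $|\eta|\to\infty$.
\end{corollary}
\begin{proof}
Put $\mu'=\max(\mu,m-1)<\rho$. By \eqref{flow} and Lemma \ref{Lflow}, $\kappa-\xi\in\Sigma^{\mu'}$. Hence $\partial_\xi\kappa-1\in\Sigma^{\mu'-\rho}$.
\end{proof}

This applies to $a=\jb\xi^m+V(x)$ with $V\in BC^\infty$ real and $1\le m<3/2$.

\subsection{A phase that does not depend on the field}\label{free}

\begin{theorem}\label{Tfree}
Suppose that $1\le m\le4/3$ and $\nabla_xa\in S^{3-2m}$. Let $a_0$ be any real symbol with $a-a_0\in S^0$, and let $U^0$ solve
\[
\partial_tU^0+a_0(x,\nabla_xU^0)=0,\qquad U^0_0=x\cdot\eta .
\]
There is $T>0$ such that $e^{-itP}=\Op^A_{U^0_t}(g^0_t)$ for $|t|\le T$, with $g^0$ elliptic in $\Sigma^0$. If $a_0$ does not depend on $x$, then $T$ is arbitrary.
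\end{theorem}
\begin{proof}
For $0\le s\le1$ consider the symbol $a_s=a_0+s(a-a_0)$ and the field $sB$. Choose $T$ as in Lemma \ref{Lgen}, uniformly in $s$. If $a_0=a_0(\xi)$, the proof of Corollary \ref{alltimes} allows any $T$. Let $U^s$ be the corresponding function \eqref{U}. For $s=0$, \eqref{U} is the classical formula for the solution of the Hamilton--Jacobi equation, and it is valid for all $\eta$. We shall prove that $U^1-U^0\in\Sigma^0$; then $g^0=e^{i(U^1-U^0)}g$ has the required properties. Only large $\eta$ need be considered.

Let $(q_\tau,p_\tau)$, $\tau$ between $-t$ and $0$, be the trajectory ending at $x$ that defines $U^s_t(x,\eta)$. By \eqref{ThetaB},
\[
U^s_t=q_{-t}\cdot\eta+\int_{-t}^0\big[(p_\tau+sA_x(q_\tau))\cdot\dot q_\tau-a_s(q_\tau,p_\tau)\big]d\tau .
\]
Differentiate in $s$ with $(x,\eta)$ fixed. By the equations of motion, the variation of the trajectory contributes only the boundary term $-\eta\cdot\partial_sq_{-t}$. This cancels the derivative of the first term. Hence
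\[
\partial_sU^s_t=\int_{-t}^0\big[A_x(q_\tau)\cdot\dot q_\tau-(a-a_0)(q_\tau,p_\tau)\big]d\tau .
\]
The second term of the integrand lies in $\Sigma^0$. In the first one we use \eqref{Ay} and
\[
q_\tau-x=\tau\dot q_\tau-\int_0^\tau\tau'\,\ddot q_{\tau'}\,d\tau' .
\]
The term $\tau\dot q_\tau$ contributes nothing, since $B$ is antisymmetric. Moreover
\[
\ddot q=(\partial_x\nabla_\xi a_s)\nabla_\xi a_s+(\nabla^2_\xi a_s)(-\nabla_xa_s+sB\nabla_\xi a_s)\in\Sigma^{1-m},
\]
because $2m-3\le1-m$. As $\dot q\in\Sigma^{m-1}$, we get $A_x(q_\tau)\cdot\dot q_\tau\in\Sigma^0$. By Lemma \ref{Lgen}, $\partial_sU^s$ is bounded in $\Sigma^0$, and we integrate in $s$.
\end{proof}

\begin{remark}
For $m=1$, Theorem \ref{Tfree} applies to every real $a\in S^1$ and gives $g^0\in C^\infty([-T,T];S^0)$. Under the assumptions of \cite[Theorem 8.6]{IP}, take for $a_0$ the truncated principal part. We recover the representation proved there, with the same amplitude by uniqueness.
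\end{remark}

\subsection{Operators of higher order}

\begin{theorem}\label{high}
Let $m>3/2$, let $a\in S^m$ be real and elliptic with $\nabla_xa\in S^{m-1}$, and let $P=\Op^A(a)$. There is $T>0$ with the following property. For $\Lambda\ge1$ and $|t|\le T\Lambda^{3/2-m}$ there is a unitary operator $Z=\Op^A_U(g)$, with $U$ real and with $g$ in a fixed bounded subset of $S^0_{1/2,0}$, such that for every $N$
\[
\big\|(e^{-itP}-Z)\,\Op^A(\chi(\xi/\Lambda))\big\|_{L^2\to L^2}\le C_N\Lambda^{-N}.
\]
\end{theorem}
\begin{proof}
The symbols $a_\Lambda=\Lambda^{3/2-m}\chi(\xi/4\Lambda)a$ satisfy Hypothesis \ref{H} with order $3/2$, uniformly in $\Lambda$. Put $P_\Lambda=\Op^A(a_\Lambda)$, $s=t\Lambda^{m-3/2}$ and $Z=e^{-isP_\Lambda}$. By Theorem \ref{main} and Remark \ref{uniform}, $Z$ has the required form for $|s|\le T$.

Let $\|u\|=1$, $u_s=e^{-isP_\Lambda}\Op^A(\chi(\xi/\Lambda))u$ and $P'=P-\Lambda^{m-3/2}P_\Lambda$. By (C3) and Duhamel's formula, it suffices to show that $\|P'u_s\|=O(\Lambda^{-\infty})$.

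A bounded family in $S^k$ that vanishes for $|\xi|\le\Lambda$ is $O(\Lambda^{-r})$ in $S^{k+r}$ for every $r\ge0$. By (C1), its $\sharp$-product with a bounded family of disjoint support is $O(\Lambda^{-\infty})$ in $S^{-\infty}$. Choose real smooth functions $e_j$, $j\ge0$, equal to $0$ for $|\xi|\le5/2$ and to $1$ for $|\xi|\ge3$, with $e_j=1$ near the support of $e_{j+1}$. Put $E_j=\Op^A(e_j(\xi/\Lambda))$. By (C1) and (C2),
\[
[E_{j+1},P_\Lambda]=O(\Lambda^{-1/2}),\qquad[E_{j+1},P_\Lambda](1-E_j)=O(\Lambda^{-\infty}),\qquad\|E_ju_0\|=O(\Lambda^{-\infty}).
\]
Duhamel's formula and induction give $\|E_ju_s\|\le C_j\Lambda^{-j/2}$. Fix an integer $k\ge2m$. Lemma \ref{group} and (C2) give $\|P'^2u_s\|\le C\Lambda^k$. Therefore
\[
\|P'u_s\|^2=(P'^2u_s,E_ju_s)+O(\Lambda^{-\infty})=O(\Lambda^{k-j/2})
\]
for every $j$.
\end{proof}

For the magnetic Schr\"odinger operator this gives times of order $\Lambda^{-1/2}$. During such a time the particle travels a distance of order $\Lambda^{1/2}$.

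\section{Optimality}

\subsection{The order $3/2$}

In this subsection $e_1,e_2$ are the first two coordinate vectors, and
\begin{equation}\label{field}
A=h(x_1)\,dx_2,\qquad h(s)=\cos\big(\log\jb s\big)-1 .
\end{equation}
We have $|h^{(k)}(s)|\le C_k\jb s^{-k}$, so both $A$ and $B$ are of class $BC^\infty$. For $n\ge1$ define $c_n>0$ by $\jb{c_n}=e^{2\pi n}$. Then
\[
h(c_n)=h'(c_n)=0,\qquad h''(c_n)=-b_n,\qquad b_n=c_n^2\jb{c_n}^{-4}\to0 .
\]
Let $\tau$ be a solution, of either sign, of
\begin{equation}\label{tau}
\cos\tau+\tfrac13\tau\sin\tau=0,\qquad \pi/2<|\tau|<\pi .
\end{equation}

\begin{proposition}\label{focus}
Let $m\ge3/2$, $a=\jb\xi^m$ and $P=\Op^A(a)$. Consider a sequence of triples $(n,\lambda,t)$ with $\lambda\to\infty$, $t$ bounded and
\[
m\,t\,\sqrt{b_n}\,\lambda^{m-3/2}=\tau .
\]
There is no corresponding sequence of unitary operators $Z=\Op^A_U(g)$, with $U$ real and $|g|\le M$ for a fixed $M$, such that $\|(e^{-itP}-Z)\Op^A(\chi(\xi/2\lambda))\|\to0$.
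\end{proposition}
\begin{proof}
In this proof we put
\[
\eps=(b_n\lambda)^{-1/4},\qquad L=\jb{c_n}\asymp b_n^{-1/2},\qquad\Omega=m\lambda^{m-2}\eps^{-2}=\tau/t,\qquad v=\partial_2a(\lambda e_2).
\]
Then $\Omega^{-1}$ is bounded, $\eps\lambda\ge\lambda^{3/4}$, $L/\eps\asymp L^{1/2}\lambda^{1/4}$ and $v/(\Omega\lambda\eps^2)\to1$. We say that a sequence of functions converges \emph{in $\Oc$} if each derivative converges locally uniformly, with a uniform polynomial bound. The corresponding multiplication operators then converge uniformly on bounded subsets of $\Sc$.

\point{Point 1: the limiting dynamics.}
Put $\bar h(x_1,y_1)=\int_0^1h(y_1+r(x_1-y_1))dr$, so that $\Gamma(x,y)=(x_2-y_2)\bar h$. Then $P$ is the ordinary $\Psi$DO with amplitude $a(\xi-\bar he_2)$. Taylor's formula in $\bar h$ and the usual reduction of an amplitude to a symbol give
\begin{equation}\label{expand}
P=a(D)-h(x_1)(\partial_2a)(D)+\sum_{|\gamma|\ge2}h_\gamma(x_1)(\partial^\gamma a)(D)+P_{-1}.
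\end{equation}
Here the sum is finite, $|h_\gamma|\le C\sum_{k\le|\gamma|}|h^{(k)}|$, and $P_{-1}$ is an ordinary $\Psi$DO with symbol in $S^{-1}$.

We have $\jb{c_n+\eps r}^{-1}\le CL^{-1}\jb r^2$. Indeed, either $|\eps r|\le L/2$, or $L\le Cr^2$. The function $V(r)=-\lambda\eps^2h(c_n+\eps r)$ therefore satisfies
\[
V(0)=V'(0)=0,\qquad V''(0)=1,\qquad|V^{(k)}(r)|\le C_k(\eps/L)^{k-2}\jb r^{2k}.
\]
So $V\to r^2/2$ in $\Oc$. The function $\eps^2h^{(k)}(c_n+\eps r)$ equals $-V/\lambda$ for $k=0$ and $-V'/(\eps\lambda)$ for $k=1$, and is $O((\eps/L)^2\jb r^4)$ for $k\ge2$. In each case it is $o(1)$ times a power of $\jb r$.

Next, if $b(\xi)\in S^k$, each derivative of $\lambda^{-k}b(\lambda e_2+\theta/\eps)$ has a uniform polynomial bound, and
\[
\Omega^{-1}\big[a(\lambda e_2+\theta/\eps)-a(\lambda e_2)-v\theta_2/\eps\big]\to\tfrac12\big(|\theta|^2+(m-2)\theta_2^2\big)\quad\text{in }\Oc .
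\]
For $|\theta|\le\eps\lambda/2$ both facts follow from Taylor's formula. Elsewhere we use $\eps^{-1}\le\lambda\le C|\theta|^2$.

Define
\[
(W_sf)(x)=e^{i\lambda x_2-isa(\lambda e_2)}f\Big(\frac{x-c_ne_1-sve_2}\eps\Big),\qquad H=\tfrac12\big(|D|^2+(m-2)D_2^2+w_1^2\big).
\]
Since $\Omega^{-1}\lambda^{m-2}=\eps^2/m$, the last two terms of \eqref{expand} are negligible. We obtain $\Omega^{-1}W_s^{-1}(P-i\partial_s)W_sf\to Hf$ in $L^2$, uniformly in $s$ and for $f$ in bounded subsets of $\Sc$. Duhamel's formula gives
\begin{equation}\label{limitH}
W_t^{-1}e^{-itP}W_0f\to e^{-i\tau H}f\quad\text{in }L^2\qquad(f\in\Sc).
\end{equation}

\point{Point 2: focusing.}
Suppose that the operators $Z$ exist. The operator $\Op^A(\chi(\xi/2\lambda))$ has amplitude $\chi((\xi-\bar he_2)/2\lambda)$, so it differs from $\chi(D/2\lambda)$ by $O(1/\lambda)$ in norm. It thus changes $W_0f$ by $o(\|W_0f\|)$. Consequently \eqref{limitH} also holds with $Z$ in place of $e^{-itP}$.

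For $x=c_ne_1+tve_2+\eps w$ and $y=c_ne_1+\eps w'$ we have, in $\Oc$,
\[
\Gamma(x,y)=-\frac{tv+\eps(w_2-w_2')}{\lambda\eps^2}\int_0^1V\big(w_1'+r(w_1-w_1')\big)dr\ \longrightarrow\ -\frac\tau6\big(w_1^2+w_1w_1'+w_1'^2\big).
\]
For $\delta>0$ take
\[
f(w)=\exp\Big(\frac{i\tau}6w_1^2-\frac\delta2w_1^2-\frac12\sum_{j\ge2}w_j^2\Big).
\]
For fixed $w$, the function $w'\mapsto e^{i\Gamma(x,y)}f(w')$ converges in $\Sc$ to a modulated real Gaussian of maximum modulus $1$. So the integral in \eqref{pointwise}, for $u=W_0f$, tends to $1$. Passing to a subsequence that converges almost everywhere in \eqref{limitH}, we get $|e^{-i\tau H}f|\le M$.

However, the explicit evolution of a Gaussian under the harmonic oscillator, together with \eqref{tau}, gives
\[
|(e^{-i\tau H}f)(0)|=C\,\big|\cos\tau+(\tfrac\tau3+i\delta)\sin\tau\big|^{-1/2}=C\,|\delta\sin\tau|^{-1/2},
\]
with $C>0$ independent of $\delta$. For small $\delta$ this is a contradiction.
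\end{proof}

\begin{theorem}\label{sharp}
In each of the following cases, $e^{-itP}$ is not of the form $\Op^A_U(g)$ with $U$ real measurable and $g$ bounded measurable.
\begin{enumerate}
\item $A$ is given by \eqref{field}, $a=\jb\xi^m$ with $m>3/2$, and $t\neq0$ is arbitrary.
\item $A$ is given by \eqref{field}, $a=\jb\xi^{3/2}$, and $t=2\tau/(3\sqrt{b_n})$ with $n\ge1$.
\item $A=0$, $a=\jb\xi^m-h(x_1)\jb\xi^\mu$ with $1<m\le3/2$ and $2-m<\mu<1$, and $t\ne0$ is arbitrary.
\end{enumerate}
Moreover, for the operators of case 1, the conclusion of Theorem \ref{high} is false for large $T$.
\end{theorem}
\begin{proof}
In case 1, choose $\tau$ with the sign of $t$, let $n\to\infty$, and determine $\lambda$ from the relation in Proposition \ref{focus}. In case 2, fix $n$ and let $\lambda\to\infty$. In both cases apply that proposition with $Z=e^{-itP}$. For the last assertion take $n=1$ and $\Lambda=2\lambda$; then $t\Lambda^{m-3/2}$ is constant.

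In case 3, $P=\jb D^m-h(x_1)\jb D^\mu$ modulo an operator of order $\mu-1<0$. Let $n\to\infty$, and determine $\lambda$ and $\eps$ by
\[
\Omega:=\frac{\pi}{2|t|}=\big(mb_n\lambda^{m+\mu-2}\big)^{1/2}=m\lambda^{m-2}\eps^{-2}.
\]
Then $\lambda\to\infty$, $\eps\to0$ and $\eps\lambda\ge c\lambda^{1/2}$. The estimates of Point 1 above apply to $V(r)=-\Omega^{-1}\lambda^\mu h(c_n+\eps r)$, for which again $V''(0)=1$. They give \eqref{limitH} with $\tau=\pm\pi/2$. Now $\Gamma=0$, and we take $f$ without the factor $e^{i\tau w_1^2/6}$. Then $|(e^{-i\tau H}f)(0)|=C\delta^{-1/2}$, which contradicts \eqref{pointwise} as before.
\end{proof}

\subsection{The order $4/3$}

\begin{theorem}
Let $4/3<m\le3/2$ and $a=\jb\xi^m$. Let $B=\beta(x_1)\,dx_1\wedge dx_2$, where $\beta\in BC^\infty(\R)$ and $\beta(s)=2+s$ for $|s|\le1$. For every small $t>0$, the amplitude of $e^{-itP}$ relative to the phase $U^0_t=x\cdot\eta-t\jb\eta^m$ has an unbounded derivative in $x_1$.
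\end{theorem}
\begin{proof}
This amplitude is $e^{i(U_t-U^0_t)}g_t$, where $g_t$ is elliptic in $S^0_{\rho,0}$ by Theorem \ref{main}. So it suffices to show that $\partial_{x_1}U_t-\eta_1$ is unbounded as $|\eta|\to\infty$.

Let $(z(s),\zeta(s))$, $|s|\le t/2$, be the trajectory through $(0,re_2)$ at $s=0$, with $r$ large. Since $|\zeta|$ is conserved, $\dot z=k\zeta$ with $k=m\jb r^{m-2}$. Also $\dot\zeta_1=\beta(z_1)\dot z_2$ and $\dot\zeta_2=-\beta(z_1)\dot z_1$. By symmetry $z_1$ is even. We have $\zeta_2\ge r/2$ and $|\ddot z_1|\le Ck^2r\le C$. For small $t$ it follows that $|z_1|\le1$, and then $\ddot z_1=k^2\beta\zeta_2\ge k^2r/2$.

Let $(q,p)$ and $(x,\xi)$ be the endpoints of this trajectory, and let $\eta=p+A_x(q)$. Then $q_1=x_1$. By \eqref{dU} and \eqref{g2},
\[
\partial_{x_1}U_t-\eta_1=\xi_1-p_1-\beta(x_1)(x_2-q_2)=\int_{-t/2}^{t/2}\big(z_1(s)-z_1(t/2)\big)\,\dot z_2(s)\,ds\le-c\,t^3k^3r^2 .
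\]
Finally $k^3r^2\asymp r^{3m-4}\to\infty$.
\end{proof}

No other phase independent of $B$ can do better. If a smooth real phase gives an amplitude with bounded $x$-gradient for $B=0$, then its $x$-gradient differs from that of $U_t^0$ by a bounded function, and the proof above applies to it.

\end{document}
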